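\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\res}{{\,\upharpoonright\,}}
\newcommand{\agree}{\mathsf{agree}}
\newcommand{\conv}{{\downarrow}}

\begin{document}

\title{A finite injury proof that there is no strong minimal pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03D25}
\keywords{r.e.~degrees, minimal pair, finite injury, permitting}

\begin{abstract}
Cai, Liu, Liu, Peng and Yang proved that for any recursively enumerable (r.e.) degrees $\mathbf a\nleq\mathbf b$ there is a nonzero r.e.~degree $\mathbf x\le\mathbf a$ with $\mathbf x\vee\mathbf b\ngeq\mathbf a$. Their proof is a tree construction that goes beyond the usual $\mathbf 0'''$-priority method. We prove the same theorem by a finite injury permitting argument.
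\end{abstract}

\maketitle

\section{Introduction}

In~\cite{CLLPY}, Cai, Liu, Liu, Peng and Yang showed that the recursively enumerable (r.e.) degrees contain no strong minimal pair. Here a minimal pair $\mathbf a,\mathbf b$ of r.e.~degrees is called \emph{strong} if every nonzero r.e.~degree below $\mathbf a$ joins $\mathbf b$ above $\mathbf a$. If the joins are only asked to lie above some fixed r.e.~degree $\mathbf c\nleq\mathbf b$, one obtains a \emph{Slaman triple}, and these do exist~\cite{SS}.

The opposite answer had appeared in print twice, in Lerman's monograph~\cite{Lerman} and in a paper of Barmpalias, Cai, Lempp and Slaman~\cite{BCLS}. The latter reports a gap in the former, and explains how the problem bears on the $\forall\exists$-theory of the r.e.~degrees. The matter was settled by the following theorem, of which we give a new proof.

\begin{theorem}[Main; Cai, Liu, Liu, Peng and Yang]\label{thm:main}
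If $\mathbf a$ and $\mathbf b$ are r.e.~degrees and $\mathbf a\nleq\mathbf b$, then some r.e.~degree $\mathbf x$ satisfies $\mathbf 0<\mathbf x\le\mathbf a$ and $\mathbf x\vee\mathbf b\ngeq\mathbf a$.
\end{theorem}

The proof in~\cite{CLLPY}, which is the only earlier one we know, uses an $(\omega+1)$-branching tree with priorities that change during the construction, and its authors give evidence that a $\mathbf 0^{(4)}$-priority argument is needed. Our construction has one fixed priority list and two kinds of strategies, each of which is initialized finitely often. The verification uses only basic facts about r.e.~sets and Turing functionals.

We take three ideas from~\cite{CLLPY}. One is to use three tiers of sets $U$, $V$, $W$, where a later set is attached to a reduction witnessing the failure of an earlier one. (Nonuniformity of this sort goes back at least to Lachlan's nondiamond theorem~\cite{Lachlan}.) Another is to force a change in $B$ by keeping $X$ fixed when a computation of $A$ from $B\oplus X$ becomes wrong. The third is to interleave the strategies for $U$ and $V$, so that an enumeration into $V$ cancels witnesses for $U$. We also use ordinary permitting, as in~\cite{Soare}. Our way of extracting a recursive time bound from a minimal pair is in the spirit of the work of Ambos-Spies, Jockusch, Shore and Soare on prompt simplicity~\cite{AJSS}.

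Two changes account for the simplification. First, our set $W$ is recursive in $B$ as well as in $A$, so $A\nleq_T B\oplus W$ holds automatically. Second, no strategy tries to make $A\nleq_T B\oplus U$ or $A\nleq_T B\oplus V$. If both fail, we compute $A$ from $B$ after the construction is over, when the two reductions are known to be total and the oracle can tell which computations are $B$-correct. The construction therefore never has to guess where a functional diverges.

\section{Toward the construction}

\subsection{Preliminaries and conventions}

Fix r.e.~sets $A\nleq_T B$. In particular $A$ is nonrecursive. A \emph{solution} is a nonrecursive r.e.~set $X\le_T A$ with $A\nleq_T B\oplus X$. We must show that a solution exists.

Let $a_0,a_1,\dots$ be a recursive enumeration of $A$ without repetitions, and let $A_s=\{a_t\mid t<s\}$. Let $B_0\subseteq B_1\subseteq\cdots$ be a recursive enumeration of $B$ by finite sets. For a set $X$ that we build, $X_s$ consists of the numbers enumerated \emph{before} stage $s$. We fix a recursive pairing bijection with $\langle i,n\rangle\ge i$.

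Let $(\Gamma_e)$ list the Turing functionals and $(\Delta_k)$ the partial recursive functions. We write $\Gamma_e(BX)$ for $\Gamma_e(B\oplus X)$. The suffix $[s]$ means that a computation is run for $s$ steps, with oracle $B_s\oplus X_s$ if it has one. Its \emph{use} is the least $u$ such that all its queries concern $B_s\res u$ and $X_s\res u$. A computation counts as convergent at stage $s$ only if its argument, value and use are all at most $s$.

\begin{definition}\label{def:agree}
For $r\le s$, we say that $\agree_e(X,m,r,s)$ holds if
\begin{enumerate}
\item $\Gamma_e(BX;n)[r]\conv=A_r(n)$ for all $n\le m$, and
\item $B_s\res u=B_r\res u$ and $X_s\res u=X_r\res u$, where $u$ is the largest use of the computations in~(1).
\end{enumerate}
We call $u$ the \emph{use} of the agreement; note that $u\le r$. The agreement is \emph{$B$-correct} if moreover $B\res u=B_r\res u$.
\end{definition}

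Thus the computations were right at stage $r$ and are still in place at the beginning of stage $s$, although $A$ may have changed in between. The relation can be decided at the beginning of stage $s$, and it stays true when $m$ is decreased. Since true computations eventually appear and persist, we have:
\begin{equation}\label{eq:true}
\parbox{0.85\textwidth}{If $\Gamma_e(BX)=A$ and $m$ is fixed, then for all sufficiently large $r$ and all $s\ge r$, $\agree_e(X,m,r,s)$ holds and is $B$-correct.}
\end{equation}

\subsection{Requirements}

We build r.e.~sets $U,V_0,V_1,\dots$, called the \emph{candidates}, all recursive in $A$ by permitting. The set $V_e$ is meant to replace $U$ in case $\Gamma_e(BU)=A$. For each candidate $X$ and each $k$ there is a strategy for the requirement
\[
D_k(X):\quad \Delta_k\ne X.
\]
We need to meet $D_k(V_e)$ only if $\Gamma_e(BU)=A$. For each candidate $X$ and all $e,k$ there is also a strategy $N_{e,k}(X)$, which only imposes restraint. Its purpose is expressed by Lemma~\ref{lem:delay}.

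Arrange all these strategies, for all candidates, in one recursive list $R_0,R_1,\dots$ without repetitions. A smaller index means higher priority.

\subsection{Parameters}

At each stage a strategy $D_k(X)$ has a finite set of \emph{witnesses}, initially empty. A witness $w$ is \emph{realized} at stage $s$ if $\Delta_k(w)[s]\conv=0$. A number $w$ can be appointed as a witness only at stage $w$, and only by one strategy. Let
\[
m_i(X,r)=\max\bigl(\{i\}\cup\{w<r\mid w\text{ was appointed by some }R_j=D_k(X)\text{ with }j<i\}\bigr).
\]
Canceled witnesses are counted too. This number is known at the beginning of stage $r$.

An $N$-strategy is either \emph{ready} or not, and it starts out ready. To \emph{initialize} a $D$-strategy is to cancel all its witnesses. To initialize an $N$-strategy is to make it ready.

\section{Strategies and construction}

\subsection{D-strategy}
The strategy $D_k(X)$ \emph{requires attention} at stage $s$ if it has never acted and it has a realized witness $w\ge a_s$. It \emph{acts} by enumerating the least such $w$ into $X$.

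\subsection{N-strategy}
The strategy $N_{e,k}(X)$ \emph{requires attention} at stage $s$ if it is ready and there is an $r\le s$ such that
\begin{equation}\label{eq:N}
\Delta_k(r)[s]\conv\quad\text{and}\quad\agree_e(X,a_s,r,s).
\end{equation}
It \emph{acts} by ceasing to be ready, and it enumerates nothing.

\subsection{Construction}
Stage $s$ has three steps.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item For each $R_i=D_k(V_e)$, cancel every witness $w$ of $R_i$ for which
\[
\agree_e(U,m_i(U,w),w,s)
\]
fails.
\item Find the least $i\le s$, if there is one, such that $R_i$ requires attention. Let $R_i$ act, and initialize every $R_j$ with $j>i$.
\item Write $s=\langle i,n\rangle$. If $R_i$ is a $D$-strategy that has never acted and has no unrealized witness, appoint $s$ as a new witness of $R_i$.
\end{enumerate}

This completes the construction. Only Step~2 counts as acting; Steps~1 and~3 initialize nothing.

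\begin{remark*}
When~\eqref{eq:N} holds, the entry of $a_s$ into $A$ has just made a computation wrong. By initializing the strategies of lower priority, $N_{e,k}(X)$ tries to leave the correction to $B$. Step~1 is the only place where $V_e$ is treated differently from $U$. It lets $R_i$ keep a witness only while $\Gamma_e(BU)$ is undisturbed on an initial segment containing $i$ and all earlier $U$-witnesses of higher priority.
\end{remark*}

\section{Verification}

\subsection{Success of D-strategies}

\begin{lemma}\label{lem:finite}
Each strategy acts finitely often and is initialized finitely often. Each candidate is r.e.\ and recursive in $A$.
\end{lemma}

\begin{proof}
A strategy is initialized only when one of higher priority acts, and it cannot act twice without being initialized in between. The first claim follows by induction. The construction is effective, and $w$ enters a candidate $X$ at stage $s$ only if $a_s\le w$. So $X(w)=X_s(w)$ whenever $A_s\res(w+1)=A\res(w+1)$.
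\end{proof}

\begin{lemma}\label{lem:D}
Suppose that $X=U$, or that $X=V_e$ and $\Gamma_e(BU)=A$. Then $X$ is nonrecursive, and for each $i$ the number $m_i(X,r)$ is constant for large $r$.
\end{lemma}

\begin{proof}
It suffices to show that each $R_i=D_k(X)$ meets its requirement and appoints finitely many witnesses. We prove this first for $U$ and then for $V_e$, by the same argument.

Only finitely many witnesses of $R_i$ are ever canceled. For Step~2 this follows from Lemma~\ref{lem:finite}. Step~1 matters only when $X=V_e$. Then $m_i(U,w)$ is constant for large $w$, by the case $X=U$, so by~\eqref{eq:true} Step~1 never cancels a sufficiently large witness of $R_i$.

If $R_i$ acts, then $\Delta_k(w)=0\ne X(w)$ for some $w$, and $R_i$ appoints no further witnesses. So assume that it never acts.

Suppose that $R_i$ appoints infinitely many witnesses. Each sufficiently large witness $w$ is never canceled, and it is realized at some stage $s>w$, because later witnesses are appointed. If $a_t\le w$ for some $t\ge s$, then at stage $t$ either $R_i$ would act or $w$ would be canceled. Hence $A\res(w+1)=A_s\res(w+1)$. We can effectively find such pairs $(w,s)$ with $w$ arbitrarily large, so $A$ is recursive, a contradiction.

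Thus $R_i$ appoints finitely many witnesses, and its set of witnesses is eventually constant. By Step~3, some $w$ in this final set is never realized. Then $X(w)=0$, while $\Delta_k(w)$ is undefined or nonzero.
\end{proof}

\subsection{Success of N-strategies}

The next three lemmas use the hypothesis
\begin{equation}\tag{$*$}\label{eq:mp}
\text{every r.e.\ set recursive in both $A$ and $B$ is recursive.}
\end{equation}
The first says that once an agreement has lasted long enough, no number covered by it enters $A$ while it still holds.

\begin{lemma}[Delay]\label{lem:delay}
Assume~\eqref{eq:mp}, and let $X$ be a candidate with $\Gamma_e(BX)=A$. There is a nondecreasing recursive function $h$, with $h(r)\ge r$, such that $\agree_e(X,a_s,r,s)$ fails whenever $s\ge h(r)$.
\end{lemma}

\begin{proof}
Call $\langle n,r\rangle$ an \emph{error} if $n=a_s$ for some $s\ge r$ such that $\agree_e(X,n,r,s)$ holds. In that case $n\le r$ and
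\[
\Gamma_e(BX;n)[r]=A_r(n)=0\ne A(n),
\]
so there is a least $t>s$ at which $\agree_e(X,n,r,t)$ fails. Let $W$ be the set of errors for which $B_t\res u\ne B_r\res u$, where $t$ is this stage and $u$ is the use of the agreement. The set of errors is r.e., and given an error we can decide whether it lies in $W$ by finding $t$. So $W$ is r.e.

The oracle $A$ decides which pairs are errors, so $W\le_T A$. Also $W\le_T B$. Indeed, $\langle n,r\rangle\notin W$ unless $\agree_e(X,n,r,r)$ holds with a use $u$ such that $B\res u\ne B_r\res u$, and $B$ can check this condition. If it holds, find $t'>r$ with $B_{t'}\res u\ne B_r\res u$. A stage $s$ making $\langle n,r\rangle$ an error must be less than $t'$. So we can decide whether the pair is an error, and then whether it lies in $W$.

By~\eqref{eq:mp}, $W$ is recursive. For each $r$ we can therefore list the finitely many $n$ with $\langle n,r\rangle\in W$ and find the stages at which they enter $A$. This gives a total recursive function $\Delta_k$ such that
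\begin{equation}\label{eq:bound}
\langle a_s,r\rangle\in W\ \Longrightarrow\ \Delta_k(r)>s.
\end{equation}

Let $R_i=N_{e,k}(X)$. We claim that each action of $R_i$ is followed by an initialization of $R_i$. Suppose instead that $R_i$ acts at stage $s$, with $r$ as in~\eqref{eq:N}, and that no strategy of higher priority acts later. All witnesses of lower priority are canceled at stage $s$, and new ones are at least $s$. So $X\res s=X_s\res s$. The pair $\langle a_s,r\rangle$ is an error, and its agreement has use at most $s$, so only a change in $B$ can end that agreement. Hence $\langle a_s,r\rangle\in W$, and $\Delta_k(r)>s$ by~\eqref{eq:bound}. This contradicts $\Delta_k(r)[s]\conv$ and proves the claim.

Choose $s_0\ge i$ so that no $R_j$ with $j\le i$ acts at any stage $s\ge s_0$. At each such stage $R_i$ is ready, by the claim, but does not require attention. So~\eqref{eq:N} fails whenever $s\ge s_0$ and $r\le s$. Let $h(r)$ be the least $s\ge\max(s_0,r)$ such that $\Delta_k(r')[s]\conv$ for all $r'\le r$.
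\end{proof}

It follows that a long-lasting $B$-correct agreement up to $m_i(X,r)$ cannot be ended by any of $R_0,\dots,R_{i-1}$. We use this in the following form.

\begin{lemma}[Correction]\label{lem:correction}
Let $X$, $e$ and $h$ be as in Lemma~\ref{lem:delay}. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $s\ge h(r)$,
\item $\agree_e(X,m_i(X,r),r,s)$ holds and is $B$-correct, with use $u$, and
\item some $n\le i$ lies in $A\setminus A_r$.
\end{enumerate}
Then at some stage $t\ge s$, a strategy $R_j$ with $j\ge i$ enumerates a witness $w<u$ into $X$.
\end{lemma}

\begin{proof}
Since $n\le i\le m_i(X,r)$, we have $\Gamma_e(BX;n)[r]=0\ne A(n)$. By (b), some $w<u$ must enter $X$ at a stage $t\ge s$. Take the first such stage, and let $R_j$ be the strategy that enumerates $w$. Then $\agree_e(X,m_i(X,r),r,t)$ still holds. Suppose that $j<i$. As $w<u\le r$, we get
\[
a_t\le w\le m_i(X,r).
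\]
So $\agree_e(X,a_t,r,t)$ holds with $t\ge h(r)$, contrary to Lemma~\ref{lem:delay}.
\end{proof}

\subsection{Proof of the main theorem}

We now apply Lemma~\ref{lem:correction} twice, first to $V_e$ and then to $U$.

\begin{lemma}\label{lem:V}
Assume~\eqref{eq:mp}. If $\Gamma_e(BU)=A$, then $A\nleq_T B\oplus V_e$.
\end{lemma}

\begin{proof}
Write $V=V_e$, and suppose that $\Gamma_d(BV)=A$. Taking the maximum of two functions, fix one $h$ that satisfies Lemma~\ref{lem:delay} for both $(U,e)$ and $(V,d)$. Call $r$ a \emph{certificate} for $n$ if $n\notin A_r$ and
\[
\agree_d(V,m_n(V,r),r,h(r))\text{ holds and is $B$-correct.}
\]
This relation between $r$ and $n$ is recursive in $B$. If $n\notin A$, then every sufficiently large $r$ is a certificate for $n$, by Lemma~\ref{lem:D} and~\eqref{eq:true}. We show that no $n\in A$ has a certificate. Then the complement of $A$ is r.e.\ in $B$, so $A\le_T B$, a contradiction.

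Suppose that $n\in A$ has a certificate $r$, whose agreement has use $v$. By Lemma~\ref{lem:correction} for $V$, at some stage $s\ge h(r)$ a strategy $R_i$ with $i\ge n$ enumerates a witness $w<v$ into $V$. Since $w$ survived Step~1 of stage $s$,
\[
\agree_e(U,m_i(U,w),w,s)
\]
holds. Its use $u$ satisfies $u\le w<v\le r\le s$. We check the hypotheses of Lemma~\ref{lem:correction} for $U$, with $w$ in place of $r$.
\begin{enumerate}[label=(\alph*)]
\item We have $s\ge h(r)\ge h(w)$.
\item From $B_r\res v=B\res v$ we get $B_s\res u=B\res u$. Also $B_w\res u=B_s\res u$, so the agreement is $B$-correct.
\item We have $n\le i$ and $n\in A\setminus A_r\subseteq A\setminus A_w$.
\end{enumerate}
Hence at some stage $t\ge s$, a strategy $R_j$ with $j\ge i$ enumerates a witness $w'<u$ into $U$. As $R_i$ works for $V$ and only $R_i$ acts at stage $s$, we have $j>i$ and $t>s$. But $R_i$ initialized $R_j$ at stage $s$, so every later witness of $R_j$ is at least $s$. This contradicts $w'<u<s$.
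\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take r.e.~sets $A\in\mathbf a$ and $B\in\mathbf b$, and run the construction.

\textbf{Case 1.} \eqref{eq:mp} fails. Any nonrecursive r.e.~set $X$ recursive in both $A$ and $B$ is a solution, because $B\oplus X\equiv_T B$.

\textbf{Case 2.} \eqref{eq:mp} holds and $A\nleq_T B\oplus U$. Then $U$ is a solution, by Lemmas~\ref{lem:finite} and~\ref{lem:D}.

\textbf{Case 3.} \eqref{eq:mp} holds and $\Gamma_e(BU)=A$ for some $e$. Then $V_e$ is a solution, by Lemmas~\ref{lem:finite}, \ref{lem:D} and~\ref{lem:V}.
\end{proof}

\section{Finding the index of a solution}

The last section of~\cite{CLLPY} shows that $0^{(4)}$ can find an index of a solution from indices of $A$ and $B$, and sketches a proof that $0'''$ cannot. A finite injury proof is consistent with this, because our construction does not tell us which of the three cases holds.

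For r.e.~sets $X$ and $Y$, the statements ``$\Gamma_e(Y)=X$'' and ``$X$ is nonrecursive'' are $\Pi_3$ in the indices. So the failure of~\eqref{eq:mp} and the statement $A\le_T B\oplus U$ are both $\Sigma_4$, and two questions to $0^{(4)}$ determine the case. Once it is known, $0'''$ can search for the set $X$ of Case~1 or the index $e$ of Case~3, and Case~2 needs no search. The fourth jump is thus used only to choose among the cases.

\begin{thebibliography}{9}

\bibitem{AJSS}
Ambos-Spies, Klaus; Jockusch, Carl G., Jr.; Shore, Richard A.; Soare, Robert I.
\newblock An algebraic decomposition of the recursively enumerable degrees and the coincidence of several degree classes with the promptly simple degrees.
\newblock \emph{Trans. Amer. Math. Soc.}, 281 (1984), 109--128.

\bibitem{BCLS}
Barmpalias, George; Cai, Mingzhong; Lempp, Steffen; Slaman, Theodore A.
\newblock On the existence of a strong minimal pair.
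\newblock \emph{J. Math. Log.}, 15 (2015), no.~1, 1550003. arXiv:1610.03591.

\bibitem{CLLPY}
Cai, Mingzhong; Liu, Yiqun; Liu, Yong; Peng, Cheng; Yang, Yue.
\newblock On the nonexistence of a strong minimal pair.
\newblock arXiv:2211.11157, 2022.

\bibitem{Lachlan}
Lachlan, Alistair H.
\newblock Lower bounds for pairs of recursively enumerable degrees.
\newblock \emph{Proc. London Math. Soc.} (3), 16 (1966), 537--569.

\bibitem{Lerman}
Lerman, Manuel.
\newblock \emph{A Framework for Priority Arguments}.
\newblock Lecture Notes in Logic 34, Cambridge University Press, 2010.

\bibitem{SS}
Shore, Richard A.; Slaman, Theodore A.
\newblock Working below a high recursively enumerable degree.
\newblock \emph{J. Symbolic Logic}, 58 (1993), 824--859.

\bibitem{Soare}
Soare, Robert I.
\newblock \emph{Recursively Enumerable Sets and Degrees}.
\newblock Perspectives in Mathematical Logic, Springer, 1987.

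\end{thebibliography}
\end{document}
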